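\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\par\noindent{\em Proof.}}{\hfill$\blacksquare$\par\medskip}
\newenvironment{remark}{\par\medskip\noindent{\em Remark.}}{\hfill$\blacksquare$\par\medskip}
\title{\bf Complete integrability of periodic\\ matrix Lotka-Volterra lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Both families of generalized matrix Lotka-Volterra lattices are shown to be
Liouville integrable, for every matrix size and every period for which they
define a flow. The independent conserved quantities are counted and the generic
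initial value problem is solved in theta functions, in continuous and in
discrete time.
\end{abstract}

\section{Introduction}
A Hamiltonian flow, or a Poisson map, on a Poisson manifold of dimension $2g+s$
and rank $2g$ is {\em Liouville integrable} if it has $g+s$ independent conserved
quantities in involution. We establish this property for the periodic case of the
matrix Lotka-Volterra (LV) lattices of Dimakis and M\"uller-Hoissen \cite{DMH},
which extend those of \cite{Nari,Itoh,Bogo}.
Let $p\neq0$ and $q>0$ be coprime integers and $(Sz)_n=z_{n+1}$. For invertible
complex $m\times m$ matrices $V_n$ put $\cV=VS$. The first family is
\begin{equation}
  \frac{d}{dt}\,\cV^q=[\cV^p,S^{q-p}]\,, \tag{I}
\end{equation}
which for $p>0$ means
$\frac{d}{dt}(V_n\cdots V_{n+q-1})=V_n\cdots V_{n+p-1}-V_{n+q-p}\cdots V_{n+q-1}$.
The second family, with $p>0$ and $m\times m$ matrices $W_n$, is
\begin{equation}
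  \dot L_n=M_nL_n-L_nM_{n+q-p}\,,\qquad
  L_n=\sum_{i=0}^{q-1}W_{n+i}\,,\quad M_n=\sum_{j=0}^{p-1}W_{n+j}\,. \tag{II}
\end{equation}

Bicomplex formulations of (I) and (II), together with conservation laws and
B\"acklund transformations for (I), were obtained in \cite{DMH}, and soliton
solutions in \cite{MCT}. For (II) with $q=1$ on the infinite lattice, Casati and
Wang \cite{CW} found a nonlocal Hamiltonian operator and a recursion operator.
The scalar periodic problem is well understood (see \cite{Suri97,Inou}, for
example), and its conserved quantities belong to the dimer integrable systems of
\cite{GK}. Noncommutative versions of the latter, with unconstrained weights,
appear in \cite{Oven,GKo}. In the matrix LV lattices one coefficient of the Lax
matrix is frozen at a matrix with multiple eigenvalues, so the spectral curve is
always singular at infinity. To our knowledge, completeness of the conserved
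quantities has not been proved for general $m$ and period, even for the Volterra
lattice $(p,q)=(2,1)$.

We take $n\in\mathbb{Z}_N$, where $N\ge2$ is coprime to $q$. (Otherwise
$V\mapsto\cV^q$ and $W\mapsto L$ have fibres of positive dimension, and the
equations do not determine $\dot V$ and $\dot W$.) Operators are then matrices of
size $D=mN$. Their algebra is graded, $\fg=\bigoplus_{k\in\mathbb{Z}_N}\fg_k$,
where $\fg_k$ consists of the matrices $US^k$ with $U$ block diagonal. The trace
form pairs $\fg_k$ with $\fg_{-k}$. We write $\fz(Y)$ for the centralizer of $Y$,
and a subscript $k$ on a graded subspace denotes its part in $\fg_k$. Put
\[
\begin{array}{lll}
 X=\cV^q\,, & (a,b)=(q,\,q-p) & \mbox{for (I)},\\[2pt]
 X=LS^{q-p}\,, & (a,b)=(q-p,\,q) & \mbox{for (II)},
\end{array}
\]
so that $X\in\fg_a$, and in both cases
\[
 J=S^b\,,\qquad X_\lambda=X+\lambda J\,,\qquad F(\lambda,w)=\det(w-X_\lambda)\,.
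\]
We assume $N\nmid b$, which only excludes the case where the right side of (I)
vanishes. Let $c=a-b$ and $d_k=\gcd(k,N)$. Let $G_0$ be the group of invertible
elements of $\fg_0$, and $G\cong GL_m^{\,d_b}$ the subgroup commuting with $J$.
Conjugation by $G$ is a symmetry of the lattice equation.

\begin{theorem}
Define $g$ and $s$ by
\begin{equation}
 2g=m^2(N-d_b)-m(d_a+d_c)+2\,,\qquad s=m(d_a+d_c)-1\,. \label{gs}
\end{equation}
There is a nonempty Zariski open set $\cU\subset\fg_a$, which is a union of level
sets of $X\mapsto F$, with the following properties.
\begin{enumerate}
\item[(i)] $\cU/G$ is a smooth Poisson variety of dimension $2g+s$ and constant
rank $2g$, and the lattice equation is Hamiltonian.
\item[(ii)] The coefficients of $F$ are conserved and in involution. At every
point exactly $g+s$ of them are independent.
\item[(iii)] Each level set in $\cU/G$ is a finite disjoint union of Zariski open
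subsets of the Jacobian of a curve of genus $g$, and the motion on it is linear.
The unreduced solution $X(t)$ is given by (\ref{theta}).
\item[(iv)] The discrete time equations (\ref{dI}) and, for small time step,
(\ref{dII}) define Poisson maps which conserve $F$. For generic data they are
translations on the Jacobian and are solved by (\ref{theta}).
\end{enumerate}
\end{theorem}

For (I) and for the discrete time equations, $X$ serves as a local coordinate on
the space of the original variables. Parts (i) and (ii) are proved in section 2,
the Poisson property of the maps in section 3, and the rest in section 4.

\section{Periodic matrix LV equations and their Liouville integrability}
In case (II) we have $[J,M]=[S^p,X]$. Hence both equations take the form
\begin{equation}
 \dot X_\lambda=[B,X_\lambda]\,,\qquad
 B=\lambda^{-1}\cV^p\ \ \mbox{for (I)},\qquad B=M+\lambda S^p\ \ \mbox{for (II)},
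 \label{lax}
\end{equation}
and $F$ is conserved. They are thus cyclic reductions of flows of Manakov type
\cite{Mana}, as noted for the Volterra lattice in \cite{MS}.

If $\cV$ is diagonalizable with eigenvalues $v_k$, the differential of
$\cV\mapsto\cV^q$ on $\fg$ has the eigenvalues
$\sum_{i=0}^{q-1}v_j^iv_k^{q-1-i}$. So this map $\fg_1\to\fg_q$ is a local
isomorphism wherever $\cV^q$ is invertible with simple spectrum, and also at
$\cV=S$.

\subsection{The generic spectral curve}
Let $\bar X=N^{-1}\sum_{k=0}^{N-1}J^kXJ^{-k}$ be the projection of $X$ to
$\fz(J)$. We define $\cU$ by three conditions.
\begin{enumerate}
\item[(G1)] $X$ and $XJ^{-1}$ are invertible and have simple spectrum.
\item[(G2)] On each eigenspace of $J$, $\bar X$ is invertible and has simple
spectrum.
\item[(G3)] $F$, $\partial_\lambda F$ and $\partial_wF$ have no common zero in
$\mathbb{C}^2$.
\end{enumerate}
They depend on $F$ only. For (G2), note that the leading coefficient in $\lambda$
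of $F(\lambda,\rho\lambda+\epsilon)$ is proportional to the characteristic
polynomial of $\bar X$ on the eigenspace $J=\rho$.

Under (G2), $J$ and $\bar X$ have a joint eigenbasis $e_1,\ldots,e_D$ with
distinct pairs of eigenvalues $(\rho_i,\epsilon_i)$. By perturbation theory for
$J+\lambda^{-1}X$ \cite[II.2.3]{Kato}, the eigenvalues of $X_\lambda$ for large
$\lambda$ are simple and satisfy
\begin{equation}
  w_i=\rho_i\lambda+\epsilon_i+O(\lambda^{-1})\,, \label{asym}
\end{equation}
locally uniformly in $X$. The corresponding eigenprojections are holomorphic at
$\lambda=\infty$, where they become the projections onto the $e_i$.

\begin{lemma}
$\cU$ is nonempty and Zariski open, and $F$ is irreducible for $X\in\cU$.
\end{lemma}
\begin{proof}
By (\ref{asym}), singular points of $F=0$ stay bounded when $X$ varies near a
point satisfying (G2). So $\cU$ is open in the usual topology. Being
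constructible, it is Zariski open. The eigenvalues of $US^a$ are the $(N/d_a)$th
roots of those of $d_a$ products $U_nU_{n+a}U_{n+2a}\cdots$, which involve
disjoint sets of the $U_n$. The same applies to $US^c$, so (G1) holds generically.
It remains to find one $X$ satisfying (G2) and (G3).

Let $X^0=uS^a$ with a constant matrix $u=\mathrm{diag}(u_1,\ldots,u_m)$ whose
entries are linearly independent over the field of $N$th roots of unity. The
sequences with $i$th component $\zeta^n$, where $\zeta^N=1$, and all other
components zero diagonalize $X^0$ and $J$. Since $\zeta\mapsto(\zeta^a,\zeta^b)$
is injective, (G2) holds, and the curve consists of the $D$ distinct lines
\[
  w=u_i\,\zeta^a+\lambda\,\zeta^b\,.
\]
Consider $X^0+\varepsilon E$ with generic $E=\mathrm{diag}(E_n)\,S^a$. Suppose
that (G3) fails for a sequence of nonzero $\varepsilon\to0$. Then a subsequence
of the singular points converges to a point $P_0$ lying on $k\ge2$ of the lines.
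Write $(\lambda,w)=P_0+(x,y)$. By taking a Schur complement, we see that the
Taylor series of $F$ in $(x,y,\varepsilon)$ starts with a nonzero multiple of
\[
  f=\det(y-xJ'-\varepsilon E')\,,
\]
where $J',E'$ are the $k\times k$ diagonal blocks belonging to these lines.
A limiting direction of the singular points is a nonzero solution of
$f=\partial_xf=\partial_yf=0$. At $\varepsilon=0$, $f$ is a product of pairwise
independent linear forms. The solution therefore has $\varepsilon\ne0$, and the
curve $f(x,y,1)=0$ is singular. We exclude this in three cases.

Let $P_0$ lie on neither axis. Three lines with the same $i$ cannot pass through
$P_0$, since the circles with centres $0$ and $w\neq0$ and radii $|u_i|$ and
$|\lambda|$ meet in at most two points. In any other triple some index $i$ occurs
only once, and concurrence would express $u_i$ as a forbidden linear combination
of the other $u_j$. So $k=2$ and $f(x,y,1)=\ell_1\ell_2-E'_{12}E'_{21}$, where
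$\ell_1,\ell_2$ are affine coordinates. Up to roots of unity, $E'_{12}$ and
$E'_{21}$ are Fourier coefficients of entries of $E_n$, hence nonzero. The conic
is nonsingular.

Let $P_0=(0,u_i\zeta^a)$. Then $k=d_a$, and the block acts on the sequences with
$i$th component $\zeta^n\varphi_n$, where $\varphi$ has period $d_a$. In terms of
$\varphi$, the matrix $E'$ is diagonal. Its entries $y_r$ are $\zeta^a$ times the
means of $(E_n)_{ii}$ over the classes $n\equiv r$ modulo $d_a$, so they are
distinct. The matrix $J'$ is $\zeta^b$ times a cyclic permutation, since $b$ is
coprime to $d_a$. Thus $f(x,y,1)=\prod_r(y-y_r)-(\zeta^bx)^{d_a}$, which defines
a nonsingular curve.

If $P_0$ lies on $w=0$, multiply $w-X_\lambda$ by $J^{-1}$. This gives the
previous case with $(a,b,\lambda,w)$ replaced by $(c,-b,-w,-\lambda)$. Hence
$\cU\neq\emptyset$.

Finally, let $X\in\cU$ and $F=F_1F_2$ with nonconstant factors, monic in $w$. By
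(G3) their resultant $\prod(w_i-w_j)$, with $w_i$ the roots of $F_1$ and $w_j$
those of $F_2$, is a polynomial in $\lambda$ without zeros, hence constant. By
(\ref{asym}) no factor tends to zero at infinity, so $\rho_i=\rho_j$ for all these
pairs. Then $J$ is scalar, contrary to $N\nmid b$.
\end{proof}

In particular, $X\in\cU$ and $J$ have no common invariant subspace other than $0$
and $\mathbb{C}^D$. So only scalars commute with both. Also, a one-parameter
subgroup of $G$ along which $X$ has a limit is scalar, since its weight filtration
is invariant under $X$ and $J$. By the Hilbert-Mumford criterion and Luna's slice
theorem \cite{MFK}, $\cU/G$ is a smooth variety on which invariant polynomials
provide local coordinates. Its dimension is $m^2N-(m^2d_b-1)=2g+s$, and its
tangent space is $\fg_a/[\fz(J)_0,X]$.

\subsection{A Poisson bracket for both families}
For the moment let $J\in\fg_b$ vary as well. For a function of the pair $(X,J)$
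write $df=\tr(\xi\,dX+\eta\,dJ)$ with $\xi\in\fg_{-a}$ and $\eta\in\fg_{-b}$.
Invariance of $f$ under conjugation by $G_0$ means that
\begin{equation}
  \kappa:=X\xi+J\eta=\xi X+\eta J\,. \label{inv}
\end{equation}
To an invariant function we attach the vector field
\begin{equation}
  \dot X=J\eta X-X\eta J=[\kappa,X]\,,\qquad \dot J=0\,, \label{field}
\end{equation}
and we define
\begin{equation}
  \{f_1,f_2\}=\tr\xi_1(J\eta_2X-X\eta_2J)\,. \label{bracket}
\end{equation}

\begin{lemma}
Formula (\ref{bracket}) is a Poisson bracket on the invariant functions of
$(X,J)$. For $J=S^b$ it induces a Poisson bracket of constant rank $2g$ on
$\cU/G$.
\end{lemma}
\begin{proof}
Put $\alpha=X\xi$, $\beta=J\eta$, $\alpha'=\xi X$ and $\beta'=\eta J$. These are
the derivatives of $f$ along four commuting actions of $G_0$, namely left and
right multiplication of $X$ and of $J$. We have
$\{f_1,f_2\}=\tr(\alpha_1\beta_2-\alpha'_1\beta'_2)$. Evaluate
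$\tr\kappa_1\kappa_2$ in the two ways given by (\ref{inv}). Since
$\tr\alpha_1\alpha_2=\tr\alpha_1'\alpha_2'$, and likewise for $\beta$, this gives
antisymmetry. On invariant functions the bracket therefore agrees with the
$G_0$-invariant bivector $\frac12(\pi-\pi')$, where
$\pi(f_1,f_2)=\tr(\alpha_1\beta_2-\beta_1\alpha_2)$ and $\pi'$ is the same
expression with primes.

Let $\tau(\alpha)=\tr\alpha_1[\alpha_2,\alpha_3]$. Up to a constant factor, the
Schouten bracket $[\pi,\pi]$ evaluated on $f_1,f_2,f_3$ is
\[
 \sum_{\rm cyclic}\tr\big(\alpha_1[\beta_2,\beta_3]+\beta_1[\alpha_2,\alpha_3]\big)
 =\tau(\alpha+\beta)-\tau(\alpha)-\tau(\beta)\,.
\]
For $[\pi',\pi']$ we get the primed expression with the opposite sign, because
left and right actions have opposite structure constants. Moreover
$[\pi,\pi']=0$. Now $\tau(\alpha)=\tau(\alpha')$ and $\tau(\beta)=\tau(\beta')$
by cyclicity of the trace, and $\alpha+\beta=\alpha'+\beta'$ by (\ref{inv}). This
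proves the Jacobi identity.

The $G_0$-orbit of $S^b$ is the closed set $J^{N/d_b}=I$ in $\fg_b$, and $G_0$ is
reductive. So every $G$-invariant polynomial in $X$ extends to an invariant
polynomial in $(X,J)$. At $J=S^b$, (\ref{bracket}) does not depend on the
extension of $f_1$, nor, by antisymmetry, on that of $f_2$. This gives the bracket
on $\cU/G$. Given $\xi$, any solution $\eta$ of (\ref{inv}) may be used. Indeed,
the freedom is $\eta\mapsto\eta+J^{-1}z$ with $z\in\fz(J)_0$, which changes
(\ref{field}) by $[z,X]$.

Consequently $\xi$ is in the kernel of the Poisson tensor if and only if
(\ref{inv}) has a solution with $J\eta X=X\eta J$. In that case $\kappa$ commutes
with $X$ and $J\eta$ commutes with $XJ^{-1}$, so
\[
  X\xi=\kappa-J\eta\ \in\ \fz(X)_0+\fz(XJ^{-1})_0\,.
\]
Conversely, for $X\xi$ in the first summand take $\eta=0$, and for $X\xi$ in the
second take $\eta=-J^{-1}X\xi$. By (G1), $\fz(X)_0$ has the basis $X^k$ with
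$0\le k<D$ and $N\,|\,ka$, so its dimension is $md_a$. In the same way the second
summand has dimension $md_c$. They intersect in the scalars, so the kernel has
dimension $s$.
\end{proof}

The Hamiltonians are
\[
  H=-\tr(\cV^{p-q}J)\ \ \mbox{for (I)},\qquad
  H=\tr(XS^{p-q})=\sum_n\tr L_n\ \ \mbox{for (II)}.
\]
In the first case $\cV$ is locally a function of $X$, so $\eta=-\cV^{p-q}$ and
(\ref{field}) reads $\dot X=[\cV^p,J]$. In the second case $\xi=S^{p-q}$. The
identity $[J,M]=[S^p,X]$ shows that $\eta=J^{-1}(M-X\xi)$ solves (\ref{inv}), so
$\kappa=M$ and $\dot X=[M,X]$. This proves (i).

\begin{remark}
The bivector $\frac12(\pi-\pi')$ is of the type introduced by Fock and Rosly
\cite{FR} for the Goldman bracket, and used for noncommutative networks in
\cite{Oven,GKo}. The operator $\eta\mapsto J\eta X-X\eta J$ occurs in \cite{MS}.
For (II) with $(p,q)=(2,1)$, formal elimination of $\eta$ gives the Hamiltonian
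operator of \cite{CW}.
\end{remark}

\subsection{Completeness of the conservation laws}
Let $\cC\subset\fg$ be the span of all $X_\lambda^k$ with $k\ge0$ and
$\lambda\in\mathbb{C}$. It is a graded subspace, since the coefficients of
$X_\lambda^k$ are homogeneous. The next lemma is a version of the argument shift
method \cite{MF,Bols} for a shift $J$ with multiple eigenvalues. It is stated
pointwise, so that it can be restricted to $\fg_a$.

\begin{lemma}
For $X\in\cU$ we have $\cC^\perp=[J,\cC]+[\fz(J),X]$.
\end{lemma}
\begin{proof}
From $(\mu-\lambda)[J,X_\mu^l]=-[X_\lambda,X_\mu^l]$ we see that $[J,X^l_\mu]$ is
orthogonal to $X_\lambda^k$ for $\mu\neq\lambda$, hence for all $\mu$. So is
$[z,X]=[z,X_\lambda]$ for $z\in\fz(J)$.

Conversely, let $Y\in\cC^\perp$. By (G3) all eigenspaces of $X_\lambda$ are
one-dimensional, so $\fz(X_\lambda)$ has dimension $D$ and is spanned by the
powers of $X_\lambda$. Thus $\mathrm{ad}\,X_\lambda$ has constant rank, and $Y$
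lies in its image for every $\lambda\in\mathbb{C}$. The Smith normal form of
$\mathrm{ad}\,X_\lambda$ over $\mathbb{C}[\lambda]$ then has only the entries $0$
and $1$. Hence
\[
  Y=[Z(\lambda),X_\lambda]\,,\qquad Z(\lambda)=Z_0+\cdots+\lambda^kZ_k\,,
\]
for some polynomial $Z$. The highest power of $\lambda$ gives $Z_k\in\fz(J)$,
which settles the case $k=0$.

If $k>0$, the next power gives $[Z_k,X]+[Z_{k-1},J]=0$, and projection to $\fz(J)$
yields $[Z_k,\bar X]=0$. So $Z_k$ is diagonal in the basis $e_i$. There is
therefore a constant linear combination $\sum_{j\ge0}\lambda^{-j}T_j$ of the
eigenprojections of $X_\lambda$ with $T_0=Z_k$. Eigenprojections are polynomials
in $X_\lambda$, so all $T_j$ lie in $\cC$, and $[T_j,X]+[T_{j+1},J]=0$. It follows
that
\[
 \Big[\sum_{j=0}^k\lambda^{k-j}T_j\,,\,X_\lambda\Big]=[T_k,X]=[J,T_{k+1}]\in[J,\cC]\,.
\]
Subtracting this from $Y$ lowers the degree of $Z$, and induction completes the
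proof.
\end{proof}

The coefficients of $F$ generate the same algebra as the functions
$k^{-1}\tr X_\lambda^k$. For these, $\xi$ and $\eta$ are the components of
$X_\lambda^{k-1}$ in $\fg_{-a}$ and of $\lambda X_\lambda^{k-1}$ in $\fg_{-b}$.
The field (\ref{field}) is then the component of $\lambda[J,X_\lambda^k]$ in
$\fg_a$. So the differentials span $\mathcal{I}=\cC_{-a}$ and the Hamiltonian
fields span $[J,\cC]_a$.

The part of degree $a$ of Lemma 3 now says that the Poisson tensor of $\cU/G$ maps
$\mathcal{I}$ {\em onto} its annihilator. Hence the coefficients of $F$ are in
involution, and $\mathcal{I}$ contains the kernel of the Poisson tensor. Comparing
dimensions gives $\dim\mathcal{I}-s=2g+s-\dim\mathcal{I}$, that is,
\begin{equation}
 \dim\mathcal{I}=g+s=\tfrac12\,\big(m^2(N-d_b)+m(d_a+d_c)\big)\,.
\end{equation}
This proves (ii). For example, for the matrix Volterra lattice
$\dot V_n=V_nV_{n+1}-V_{n-1}V_n$ the number of independent conserved quantities in
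involution is $\frac12m^2(N-1)+m$ for odd $N$, and $\frac12m^2(N-1)+\frac32m$ for
even $N$.

\section{Discrete time periodic LV equations}
Both discretizations come from one map. Let $(a,b)=(q,q-p)$, let $J\in\fg_b$ vary
again, and let $\cV^0\in\fg_1$ be an invertible matrix at which $\cV\mapsto\cV^q$
is a local isomorphism. For small $h$ and $X$ near $(\cV^0)^q$, define $\cV$ near
$\cV^0$, and then $\tilde X$, by
\begin{equation}
  X=\cV^q+JR\,,\qquad \tilde X=\cV^q+RJ\,,\qquad R=h\cV^p\,. \label{map}
\end{equation}
Since $R$ commutes with $\cV$, we have
\begin{equation}
  (\lambda+R)\,X_\lambda=\tilde X_\lambda\,(\lambda+R)\,, \label{dlax}
\end{equation}
so $F$ is conserved. Let $\tilde\cV$ be related to $\tilde X$ as $\cV$ is to $X$.

\begin{lemma}
The map $(X,J)\mapsto(\tilde X,J)$ preserves the bracket (\ref{bracket}), and
$\tilde\cV$ has the same characteristic polynomial as $\cV$.
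\end{lemma}
\begin{proof}
Both claims are analytic identities in $(X,J,h)$. We may therefore assume that $X$
has simple spectrum and that $h$ is as small as we like. Let $w_k(\lambda)$ and
$\psi_k(\lambda)$ be holomorphic eigenvalues and eigenvectors of $X_\lambda$ near
$\lambda=0$. Let $v_k$ be the eigenvalues of $\cV$, and $\lambda_k=-hv_k^p$. By
(\ref{map}), an eigenvector of $\cV$ for $v_k$ is an eigenvector of
$X_{\lambda_k}$ for $v_k^q$. With suitable labelling it is $\psi_k(\lambda_k)$,
and
\begin{equation}
  w_k(\lambda_k)=v_k^q\,,\qquad (\lambda_k+R)\,\psi_k(\lambda_k)=0\,. \label{vk}
\end{equation}
The first equation determines $v_k$ from $F$ and $h$, which proves the second
claim.

Let $\phi_k$ be the row vectors dual to the $\psi_k(\lambda_k)$. They are left
eigenvectors of $\cV$, so $\phi_k\tilde X_{\lambda_k}=v_k^q\phi_k$. By
(\ref{dlax}), the vector $(\lambda+R)\psi_k(\lambda)$ is annihilated by
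$\tilde X_\lambda-w_k(\lambda)$. It vanishes at $\lambda_k$, so its derivative
$\tilde\psi_k$ at $\lambda_k$ is annihilated by $\tilde X_{\lambda_k}-v_k^q$.
Moreover $\phi_k\tilde\psi_k=1$. Thus $\tilde\Pi_k=\tilde\psi_k\phi_k$ is the
eigenprojection of $\tilde X_{\lambda_k}$ for $v_k^q$. Differentiating the second
equation of (\ref{vk}) in $h$, at fixed $X$ and $J$, gives
$(\partial_hR)\psi_k=-(\partial_h\lambda_k)\tilde\psi_k$. Since
$\tilde X=X+[R,J]$, we obtain
\begin{equation}
  \partial_h\tilde X=\sum_k(\partial_h\lambda_k)\,[J,\tilde\Pi_k]\,. \label{hflow}
\end{equation}

Let $\Pi_k$ be the corresponding eigenprojection of $X_{\lambda_k}$, and put
$\Delta_k=qw_k-p\lambda_k\partial_\lambda w_k\ne0$. The differential of the first
equation of (\ref{vk}) is
\[
 \Delta_k\,d\log v_k=\tr\Pi_k(dX+\lambda_k\,dJ)
   +\lambda_k(\partial_\lambda w_k)\,dh/h\,.
\]
Hence $\partial_h\lambda_k=q\lambda_kw_k/(h\Delta_k)$, and the field (\ref{field})
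of $\log v_k$ is the component in $\fg_a$ of $(\lambda_kw_k/\Delta_k)[J,\Pi_k]$.
The scalar factors depend only on $F$ and $h$, and $\det X$ has zero field. So
(\ref{hflow}) is the Hamiltonian field, evaluated at $\tilde X$, of
\[
  H_h=h^{-1}\log\big(\det\cV^q/\det X\big)\,.
\]
This invariant function is holomorphic at $h=0$, where $\tilde X=X$. The map is
therefore the flow of an $h$-dependent Hamiltonian, and preserves the bracket.
\end{proof}

\noindent
{\bf A.} With $J=S^{q-p}$, the discretization of (I) found in \cite{DMH} is
\begin{equation}
  \tilde\cV^q+hJ\tilde\cV^p=\cV^q+h\cV^pJ\,. \label{dI}
\end{equation}
This equation is implicit, and we take the branch with $\tilde\cV=\cV$ at $h=0$.
In the variable $X=\cV^q+hJ\cV^p$, a matrix analogue of the localizing variables
of Suris \cite{Suri99}, it is the map (\ref{map}). By Lemma 4 and part (ii), it is
Liouville integrable.

This branch is birational. Indeed, $\tilde\cV$ acts by $v_k$ on the
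one-dimensional kernel of $\tilde X_{\lambda_k}-v_k^q$. So it is rational in $V$,
$h$ and the $v_k$, and symmetric in the $v_k$, hence rational in $V$ and $h$. In
the same way the left kernels express $\cV$ rationally in terms of $\tilde\cV$.
The scaling $(V,h)\mapsto(\nu V,\nu^{q-p}h)$ preserves (\ref{dI}) and the bracket.
The result therefore holds for every $h\ne0$.
\vskip.2cm

\noindent
{\bf B.} For (II) put $\cV=(I+hW)^{-1}S$ and consider
\begin{equation}
  (S^q-\tilde\cV^q)\,\tilde\cV^{-p}S^p=S^p\cV^{-p}\,(S^q-\cV^q)\,. \label{dII}
\end{equation}
Let $X=h^{-1}(S^q-\cV^q)\cV^{-p}$ and $K=S^p\cV^{-p}$. Then $X=LS^{q-p}+O(h)$ and
$K=I+hM+O(h^2)$, and (\ref{dII}) reads $\tilde X=KXK^{-1}$. For small $h$ it thus
defines a map close to the identity, with continuum limit (II).

The definition of $X$ says that $J=S^q$ equals $\cV^q+XR$. This is (\ref{map})
with $X$ and $J$ exchanged and $\cV^0=S$, and the exchange only reverses the sign
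of (\ref{bracket}). By Lemma 4 the map
$(X,J)\mapsto(X,\cV^q+RX)=(X,\cV^pJ\cV^{-p})$ is Poisson. Conjugation by
$K\in G_0$ takes the last pair to $(\tilde X,J)$. So (\ref{dII}) defines a Poisson
map, with
\begin{equation}
  (K+h\lambda S^p)\,X_\lambda=\tilde X_\lambda\,(K+h\lambda S^p)\,, \label{dlax2}
\end{equation}
and it is Liouville integrable by part (ii).

\begin{remark}
For $q=1$, (\ref{dII}) becomes
\[
 \tilde W_n(I+h\tilde W_{n-1})\cdots(I+h\tilde W_{n-p+1})
 =(I+hW_{n+p-1})\cdots(I+hW_{n+1})\,W_n\,,
\]
the matrix form of a discretization studied in \cite{Suri96}. Section 3B of
\cite{DMH} proposes a different discretization of (II), about which we make no
claim.
\end{remark}

\section{LV equations as linear flows on a Jacobian}
We adapt the eigenvector map \cite{Beau} and Dubrovin's integration of the Manakov
flows \cite{Dubr} to the grading and to the multiple eigenvalues of $J$. Fix a
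level set in $\cU$. The nonsingular irreducible curve $F=0$ is completed to a
compact Riemann surface $\hat\Sigma$, of genus $\hat g$, by points
$\infty_1,\ldots,\infty_D$, one for each branch (\ref{asym}). Put
$\infty=\sum_i\infty_i$.

\subsection{The level sets}
Let $\omega=e^{2\pi\mathrm{i}/N}$ and $\Gamma=\mathrm{diag}(\omega^n)$, so that
$\Gamma^{-1}S\Gamma=\omega S$. Then $\Gamma$ maps the eigenline at $(\lambda,w)$
to that at $(\omega^c\lambda,\omega^aw)$. This defines an action of $\mathbb{Z}_N$
on $\hat\Sigma$ and on the bundle of eigenlines. Let
$\Sigma=\hat\Sigma/\mathbb{Z}_N$.

At infinity the action is
$(\rho_i,\epsilon_i)\mapsto(\omega^b\rho_i,\omega^a\epsilon_i)$, which is free
because $\epsilon_i\neq0$. Nontrivial stabilizers can occur only at the $D$ points
with $\lambda=0$, where the order is $d_a$, and at the $D$ points with $w=0$,
where it is $d_c$. By (\ref{asym}) the discriminant $\prod_{i\ne j}(w_i-w_j)$ has
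degree $D(D-md_b)$, and by (G3) this is the total ramification of $\lambda$. The
Riemann-Hurwitz formula, applied to $\lambda$ and to $\hat\Sigma\to\Sigma$, gives
\[
  D(D-md_b-2)=2\hat g-2=N(2g_\Sigma-2)+D(d_a+d_c-2)\,.
\]
Hence the genus $g_\Sigma$ of $\Sigma$ equals the number $g$ in (\ref{gs}).

Let $\cL$ be the dual of the bundle of eigenlines. The coordinates of
$\mathbb{C}^D$ are sections of $\cL$. For finite $\lambda$, $\cL$ is the cokernel
of $(w-X_\lambda)^T$, which is the free $\mathbb{C}[\lambda]$-module on these
sections. Over $\lambda=\infty$ they also form a basis, since the $e_i$ do. So the
direct image $\lambda_*\cL$ is trivial. Equivalently,
\begin{equation}
  \deg\cL(-\infty)=\hat g-1\,,\qquad H^0(\cL(-\infty))=0\,. \label{nonspecial}
\end{equation}

Conversely, let $\cL$ be a $\mathbb{Z}_N$-equivariant line bundle satisfying
(\ref{nonspecial}). Since $w$ has simple poles, multiplication by $w$ on the
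trivial bundle $\lambda_*\cL$ gives a pencil $X'+\lambda J'$ on $H^0(\cL)^*$ with
characteristic polynomial $F$. This space is graded by the group action, and
$X',J'$ have degrees $a,b$. It is the sum of the fibres of $\cL^*$ at the
$\infty_i$. These are permuted freely, so each graded piece has dimension $m$.
On these fibres $J'$ acts by $\rho_i$, so $J'^{\,N/d_b}=I$. Choosing bases in
$d_b$ consecutive pieces and transporting them by $J'$, we get $J'=S^b$, and the
remaining freedom is $G$.

The two constructions are holomorphic in families and inverse to each other. So
the level set in $\cU/G$ is the set of classes of equivariant line bundles
satisfying (\ref{nonspecial}). There are finitely many choices for the characters
by which the stabilizers act on the fibres. Two bundles with the same degree and
the same characters differ by the pull-back of a unique element of
$\mathrm{Jac}(\Sigma)$. As the vanishing in (\ref{nonspecial}) is a Zariski open
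condition, the first statement of (iii) follows.

\subsection{The solution in theta functions}
In the discrete cases let $t\in\mathbb{Z}$ count the steps, and assume that $\cV$
has simple spectrum. Let $\psi(P,0)$, $P\in\hat\Sigma$, be a local holomorphic
nonvanishing eigenvector. We evolve it by $\dot\psi=B\psi$ with $B$ from
(\ref{lax}), or by $\tilde\psi=B\psi$ with $B=I+R/\lambda$ in case A and
$B=K+h\lambda S^p$ in case B. Then $\psi(P,t)$ lies in the eigenline of
$X_\lambda(t)$.

We claim that there are an abelian integral $\Phi$ with zero $a$-periods and
constants $\gamma_i$, all independent of $t$, such that
\begin{equation}
 e^{-t\Phi}\psi(P,t)\ \mbox{ is holomorphic and nonvanishing, with value }\
 e^{\gamma_it}\psi(\infty_i,0)\ \mbox{ at }\infty_i\,. \label{BA}
\end{equation}
In continuous time only the poles of $B$ need attention. There write $\psi=f\chi$,
where $\chi$ is a holomorphic eigenvector with one component equal to $1$. Then
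$\dot f/f$ is the same component of $B\chi$.

For (I) this gives $\dot f/f=v_k^p/\lambda+O(1)$ at $(0,v_k^q)$, and the
eigenvalues $v_k$ of $\cV$ are constant. Take $\Phi$ with these principal parts.
Since $B=0$ at infinity, (\ref{BA}) follows.

For (II), reversing the order of summation in $L$ and $M$ shows that
$\sum_nM_nL_n=\sum_nL_nM_{n+q-p}$. So $\sum_nW_n$, $\bar X$, $\bar M$ and the
$e_i$ are constant. In the basis $e_i$ the matrix $S^p$ is diagonal, being a power
of $J$. At $\infty_i$ we find
$\dot f/f=\lambda(S^p)_{ii}+\bar M_{ii}+O(\lambda^{-1})$. Take $\Phi$ with
principal parts $\lambda(S^p)_{ii}$.

In discrete time $B$ is a meromorphic map between bundles of eigenlines of equal
degree. It has $D$ simple poles, over $\lambda=0$ in case A and over
$\lambda=\infty$ in case B. It vanishes at the $D$ points $P_k$ where the
eigenline is that of $\cV$ for $v_k$, namely
\[
 P_k=(-hv_k^p,\;v_k^q)\ \ \mbox{in case A},\qquad
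 P_k=(-h^{-1}v_k^{-p},\;-h^{-1}v_k^{q-p})\ \ \mbox{in case B}.
\]
These points are distinct since $p$ and $q$ are coprime, and independent of $t$ by
Lemma 4. By the equality of degrees they are simple zeros and there are no others.
Take $e^\Phi$ with this divisor. The leading term of $B$ at infinity is $I$ or
$h\lambda S^p$, so (\ref{BA}) holds again.

Let $\vartheta$ be the theta function of $\hat\Sigma$, $\cA$ the Abel map,
$\cA_i=\cA(\infty_i)$, and $2\pi\mathrm{i}\,\Omega$ the vector of $b$-periods of
$\Phi$. From now on components refer to the basis $e_i$. The $i$th coordinate is a
section of $\cL(\infty_i-\infty)$. By (\ref{nonspecial}) its divisor
$\mathcal{D}_i(t)$ is nonspecial of degree $\hat g$ and does not contain
$\infty_i$. The class of $\mathcal{D}_i(0)-\infty_i$ does not depend on $i$. By
Riemann's theorem there is thus a vector $z$ such that
$\vartheta(\cA(P)-\cA_i+z)$ has the divisor $\mathcal{D}_i(0)$ for every $i$.
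By (\ref{BA}), the function
\[
  e^{-t\Phi}\,\vartheta(\cA(P)-\cA_i+z)\;\psi_i(P,t)/\psi_i(P,0)
\]
is holomorphic on the universal cover, with divisor $\mathcal{D}_i(t)$. It has the
same multipliers as $\vartheta(\cA(P)-\cA_i+z+t\Omega)$. As $\mathcal{D}_i(t)$ is
nonspecial, the latter does not vanish identically and the two are proportional.
Evaluation at $\infty_i$ fixes the factor:
\begin{equation}
 \frac{\psi_i(P,t)}{\psi_i(P,0)}=e^{t(\Phi+\gamma_i)}\,
 \frac{\vartheta(\cA(P)-\cA_i+z+t\Omega)\;\vartheta(z)}
      {\vartheta(\cA(P)-\cA_i+z)\;\vartheta(z+t\Omega)}\,. \label{psi}
\end{equation}
Expanding $X_\lambda\psi=w\psi$ at $\infty_j$ gives $X_{jj}=\epsilon_j$ and
$X_{ij}=(\rho_j-\rho_i)\lim_{P\to\infty_j}\lambda\psi_i/\psi_j$ for $i\ne j$.
Inserting (\ref{psi}), we arrive at
\begin{equation}
 X_{ij}(t)=C_{ij}\,e^{(\gamma_i-\gamma_j)t}\;
 \frac{\vartheta(z+t\Omega+\cA_j-\cA_i)}{\vartheta(z+t\Omega)}\,, \label{theta}
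\end{equation}
where $C_{jj}=\epsilon_j$ and, for $i\ne j$,
\[
 C_{ij}=(\rho_j-\rho_i)\,\vartheta(z)\lim_{P\to\infty_j}
 \frac{\lambda\,\psi_i(P,0)}{\psi_j(P,0)\,\vartheta(\cA(P)-\cA_i+z)}\,.
\]
This determines the original variables. For (II), $W$ is a linear function of $X$.
In the other cases $\cV$ acts by the constant $v_k$ on the eigenline at
$(0,v_k^q)$, respectively at $P_k$.

Finally, (\ref{psi}) shows that the class of $\cL$ moves linearly in the Picard
group of $\hat\Sigma$. In continuous time the characters of the stabilizers stay
constant, and the pull-back $\mathrm{Jac}(\Sigma)\to\mathrm{Jac}(\hat\Sigma)$ has
finite kernel. So the motion on $\mathrm{Jac}(\Sigma)$ is linear too. In discrete
time $B$ commutes with the action of $\mathbb{Z}_N$, and its divisor is a union of
free orbits, hence the pull-back of a fixed divisor of degree zero on $\Sigma$.
Each step is therefore the same translation of $\mathrm{Jac}(\Sigma)$. This
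completes the proof of Theorem 1.

\end{document}
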